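\documentclass[amsmath,amssymb,showkeys,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ket}[1]{\vert{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}\vert}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Complete characterization of the action of a quantum gate\\ from fewer uses than its process matrix has entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum process tomography (QPT) of an arbitrary noisy gate on a $d$-dimensional system is studied under the requirement that the output be predicted, to accuracy $\eps$ in trace norm, for every joint input state of the system and a $k$-dimensional spectator. The best guarantees available so far come from the diamond norm ($k=d$), for which $\Theta(d^4/\eps^2)$ uses of the gate are necessary and sufficient. It is shown that for every $1\le k\le d$ the optimal number of uses is $kd^3/\eps^2$, up to logarithmic factors. In particular, the action of a gate on all its input states can be learned from about $d^3$ uses, although its process matrix has $d^4$ entries. The scheme measures Choi states collectively, and the lower bound holds for all adaptive schemes with quantum memory. Further, the cost is found to be $\Theta(kd^5/\eps^2)$ for non-adaptive single-shot schemes. For schemes with product inputs and one-qubit measurements on $n$ qubits, of the kind used to characterize the IBM processors, it is $\Theta(60^n/\eps^2)$ when $k=1$ and $\eps$ is below a constant times $n^{-1/2}$.
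\end{abstract}

\keywords{quantum process tomography, gate characterization, induced trace norm, sample complexity}
\maketitle

\section{Introduction}\label{intro}

Before a quantum gate can be trusted inside a circuit, one has to know what it does to the states that it will receive. Quantum process tomography (QPT) supplies this knowledge \cite{CN,PCZ}. The gate is applied to known inputs, the outputs are measured, and the data are converted into a process matrix $\chi$. The method has been demonstrated with nuclear spins \cite{NMR}, photons \cite{optics}, trapped ions \cite{ions} and superconducting circuits \cite{SC}. Shukla, Sisodia and Pathak \cite{SSP} carried it out on the IBM QX2 and QX4 processors, and obtained $\chi$ matrices and fidelities for the one-qubit gates of the Clifford+T library and for three C-NOT configurations. Their scheme uses product inputs, one-qubit measurements and linear inversion. It comes with no bound on the reconstruction error, and it leaves open how many uses of a gate a complete characterization requires.

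That question has since been answered for error $\eps$ in the diamond norm. If each use is measured separately, a gate on a $d$-dimensional system can be learned from $\tilde O(d^6/\eps^2)$ uses \cite{PLS,Oufkir}, where the tilde hides logarithms. The exact order is $\Theta(d^6/\eps^2)$, even with adaptivity \cite{BGM}. With quantum memory it is $\Theta(d^4/\eps^2)$ \cite{MB,CGOYZ}. Cheaper schemes are known for gates of low Kraus rank \cite{MB,CGOYZ}, and for predicting restricted observables on average over the inputs \cite{HCP}.

The diamond norm allows the input to be entangled with a spectator as large as the system itself. A processor, however, has a fixed number of qubits. If an operation acts on all but $m$ of them, the spectator has dimension $k=2^m$. If the operation is taken to act on the whole register, as it must be when arbitrary crosstalk is to be included, then $k=1$. It is therefore natural to ask for a reconstruction that is correct on \emph{every} input with a $k$-dimensional spectator. Lancien and Winter \cite{LW} showed that, for $k=1$ and fixed accuracy, any channel can be approximated with $O(d\log d)$ Kraus operators. An adequate description with about $d^3$ parameters thus exists. This does not give a way of learning it, since the unknown gate itself may have Kraus rank $d^2$. To our knowledge, the best worst-case guarantees for this task are those inherited from the diamond norm.

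Here we show that the optimal cost is $kd^3/\eps^2$ up to logarithmic factors. This improves on the diamond-norm cost by a factor of nearly $d/k$, with no assumption on the gate. We also determine the cost, up to constants, for two classes of schemes without quantum memory. One of these contains the scheme of Ref.~\cite{SSP}. All the results are analytical.

Section~\ref{theory} defines the task. The schemes are described and analyzed in Sec.~\ref{schemes}. In Sec.~\ref{results} we state the resulting theorems, prove the matching lower bounds and compare with earlier work. Section~\ref{conclusions} concludes.

\section{Theory of QPT with a bounded spectator}\label{theory}

A noisy gate on $\mathbb C^d$, $d\ge2$, is a channel $\cE(\omega)=\sum_{mn}\chi_{mn}E_m\omega E_n^\dagger$, where $\tr E_m^\dagger E_n=d\,\delta_{mn}$. Its Choi operator is
\begin{equation}
J(\cE)=\sum_{i,j}\ket i\bra j\otimes\cE(\ket i\bra j),
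\end{equation}
and $\chi$ is the matrix of the Choi state $\rho=J(\cE)/d$ in an orthonormal basis. One use of the gate on half of a maximally entangled pair prepares one copy of $\rho$. The Choi states form the compact convex set
\begin{equation}\label{choiset}
\cC=\{\sigma\ge0:\ \tr_{\rm out}\sigma=I/d\}.
\end{equation}

We write $\|\cdot\|_p$ for Schatten norms, and $\log$ is the natural logarithm. A matrix $A$ with $d$ rows that multiplies a bipartite operator stands for $A\otimes I$. For a Hermiticity-preserving map $\Delta$ and $1\le k\le d$, let
\begin{equation}\label{norm}
\|\Delta\|_{(k)}=\max_\omega\|({\rm id}_k\otimes\Delta)(\omega)\|_1=\max_{A\in\mathbb C^{d\times k},\ \|A\|_2\le1}\|A^\dagger J(\Delta)A\|_1 ,
\end{equation}
where $\omega$ runs over states on $\mathbb C^k\otimes\mathbb C^d$. The two maxima agree because the first is attained on a pure state, and every pure state has the form $(A^\dagger\otimes I)\sum_i\ket{ii}$. For $k=1$ this is the induced trace norm on states, and for $k=d$ it is the diamond norm. On a register of dimension $kd$, errors in this norm add at most linearly along a circuit. Already for $k=1$, error $\eps$ fixes the average and the worst-case gate fidelity with any target to within $\eps/2$.

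A scheme \emph{succeeds} if, for every $\cE$, it returns with probability at least $2/3$ a channel $\hat\cE$ with $\|\hat\cE-\cE\|_{(k)}\le\eps$. An estimate that is not a channel can be replaced by the nearest channel, which at most doubles the error. The number $k$ restricts only the predictions, and not the ancillas used in the experiment. We distinguish three classes of schemes.
\begin{enumerate}
\item \emph{General schemes} may use quantum memory, ancillas and adaptivity freely.
\item \emph{Non-adaptive single-shot schemes} fix a list of experiments in advance, possibly at random. Each experiment uses the gate once, with any ancilla and any measurement.
\item \emph{Product schemes} are those of the second class in which $d=2^n$, there is no ancilla, the inputs are product states and each qubit is measured separately.
\end{enumerate}

We use the following standard facts. The logarithm is operator monotone and operator concave \cite{Bhatia}. The unit ball of a norm on a real space of dimension $q$ contains a $\delta$-net of at most $(1+2/\delta)^q$ points.

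\section{Schemes for performing QPT with fewer uses of the gate}\label{schemes}

For $k=1$ we must estimate $d\tr[\rho\,(\ket\psi\bra\psi\otimes O)]$ for all unit vectors $\psi$ and all Hermitian contractions $O$. A net of $M=e^{O(d^2)}$ such observables suffices, so this is a problem of shadow tomography \cite{Aaronson,BO}. For observables of norm one in dimension $D$ and accuracy $\alpha$, the known bounds are $\tilde O(\alpha^{-3}\log M\sqrt{\log D})$ \cite{COPW} and $O(\alpha^{-2}\log^2M)$ \cite{JHL,GPSTW}. Since we need $\alpha=\eps/d$, even a bound $O(\alpha^{-2}\log M)$ would give only $d^4/\eps^2$. The saving comes from trace preservation, which forces each of our observables to have second moment at most $1/d$. We therefore construct an estimator whose cost is linear both in $\log M$ and in the second moment.

Several ingredients come from earlier work. The measurement in Lemma~\ref{select} has the form of the decoder of Beigi and Tomamichel \cite{BT}, and its analysis follows the classical argument for exponential weights \cite{CBL}. Entropic updates are standard in the online learning of states and channels \cite{ACHKN,Raza}. Stopping when no simple update gains much is the idea behind weak regularity lemmas \cite{TTV}.

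\subsection{Two properties of the logarithm}

\begin{lemma}\label{select}
Let $X_1,\dots,X_m$ be Hermitian with $\|X_j\|_\infty\le1$, and let $r\ge1$. There is a measurement on at most $r$ copies of an unknown state $\rho$ whose outcome $j$ satisfies
\begin{equation}
\E\,\tr\rho(X_j+X_j^2)\ \ge\ \max_i\tr\rho X_i-\frac{\log m}{r}.
\end{equation}
\end{lemma}

\begin{proof}
Put $A_j=e^{X_j}$ and $\Gamma_t=m^{-1}\sum_jA_j^{\otimes t}$, with $\Gamma_0=1$. The derivative of the logarithm at $\Gamma>0$ is the positive map
\[
\mathcal L_\Gamma(Y)=\int_0^\infty(\Gamma+u)^{-1}Y(\Gamma+u)^{-1}du ,
\]
and $\mathcal L_\Gamma(\Gamma)=I$. Hence the operators $\Pi_{t,j}=m^{-1}\mathcal L_{\Gamma_t}(A_j^{\otimes t})$ form a POVM on $t$ copies. We draw $t$ uniformly from $\{0,\dots,r-1\}$ and perform this POVM.

An operator concave function lies below its tangent. At the point $\Gamma_t\otimes I$ this gives
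\[
\log\Gamma_{t+1}\le\log\Gamma_t\otimes I+\sum_j\Pi_{t,j}\otimes(A_j-I).
\]
Let $f_t=\tr(\rho^{\otimes t}\log\Gamma_t)$, so that $f_0=0$. Taking expectations in $\rho^{\otimes(t+1)}$ and summing over $t$, we obtain $f_r\le r\,\E\tr\rho(A_j-I)$. On the other hand $\Gamma_r\ge A_i^{\otimes r}/m$, so operator monotonicity gives $f_r\ge r\tr\rho X_i-\log m$ for every $i$. Finally, $e^x-1\le x+x^2$ for $|x|\le1$.
\end{proof}

The term $X_j^2$ is the price of this selection. The next lemma shows that it is recovered by mixing the selected hypothesis with the previous one.

\begin{lemma}\label{mix}
Let $0<\mu,\eta\le1/2$, $\Lambda=\log(1/\mu)$ and $\beta=\eta/(6\Lambda)$. Let $\tau,\sigma\ge\mu I$ be states and $H=\log\sigma-\log\tau$. Then $\|H\|_\infty\le\Lambda$ and
\begin{equation}\label{strong}
\log[\eta\tau+(1-\eta)\sigma]-\log\tau\ \ge\ (1-\eta)(H+\beta H^2)-\mu I .
\end{equation}
\end{lemma}

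\begin{proof}
Both logarithms in $H$ lie between $-\Lambda I$ and $0$, which proves the first claim. For positive definite $P$ and $Q$,
\[
\eta P+(1-\eta)Q-[\eta P^{-1}+(1-\eta)Q^{-1}]^{-1}=\eta(1-\eta)(P-Q)[\eta Q+(1-\eta)P]^{-1}(P-Q).
\]
Indeed, both sides are covariant under congruence, so one may take $P=I$, where this is a scalar identity.

Take $P=(\tau+u)^{-1}$ and $Q=(\sigma+u)^{-1}$, and write $K_u=P-Q$. The middle factor on the right is at least $(\mu+u)I$. Integrating over $u$ and using $\log x=\int_0^\infty[(1+u)^{-1}-(x+u)^{-1}]du$, we find $H=\int_0^\infty K_u\,du$ and
\begin{equation}\label{gap}
\log[\eta\tau+(1-\eta)\sigma]-\log\tau-(1-\eta)H\ \ge\ \eta(1-\eta)R,\qquad R=\int_0^\infty(\mu+u)K_u^2\,du .
\end{equation}
Let $\xi$ be a unit vector. The Cauchy--Schwarz inequality gives
\[
\Big\|\int_0^{1/\mu}K_u\xi\,du\Big\|^2\le\log(1+\mu^{-2})\bra\xi R\ket\xi\le3\Lambda\bra\xi R\ket\xi .
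\]
Since $K_u=P(\sigma-\tau)Q$ has norm at most $u^{-2}$, the rest of the integral has norm at most $\mu$. Thus $H^2\le6\Lambda R+2\mu^2I$. Inserting this in Eq.~(\ref{gap}) and using $2\beta\mu\le1$ proves Eq.~(\ref{strong}).
\end{proof}

\subsection{Estimation of observables with bounded second moments}

In this subsection $\cC$ is any compact convex set of states in dimension $D\ge2$ that contains $I/D$. Let $\cF$ be a set of $M\ge1$ Hermitian operators such that
\begin{equation}\label{moment}
\tr\sigma F^2\le1\qquad\text{for all }\sigma\in\cC,\ F\in\cF .
\end{equation}
No bound on $\|F\|_\infty$ is assumed. For a target accuracy $0<\alpha\le1$, set
\begin{gather*}
\theta=\alpha/3,\qquad p=\theta^2/9,\qquad\mu=p/D,\qquad\Lambda=\log(1/\mu),\qquad L=\lceil\log_2(9\Lambda/\theta^2)\rceil,\\
\eta=1/L,\qquad\beta=\eta/(6\Lambda),\qquad r=\lceil27L^2\Lambda\,\theta^{-2}\log(2M+2)\rceil .
\end{gather*}
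The set $\cC'=(1-p)\cC+pI/D$ is contained in $\cC$, and all its elements are at least $\mu I$.

Let $S(\cdot\|\cdot)$ denote relative entropy. For $\tau\in\cC'$ and $F\in\pm\cF$, let $T_F(\tau)$ be the maximizer of $\theta\tr F\sigma-S(\sigma\|\tau)$ over $\sigma\in\cC'$. Define finite subsets of $\cC'$ by
\begin{equation}\label{sets}
\cP_0(\tau)=\{\tau\}\cup\{T_F(\tau):F\in\pm\cF\},\qquad
\cP_{l+1}(\tau)=\cP_l(\tau)\cup\bigcup_{\sigma\in\cP_l(\tau)}\cP_l\big(\eta\tau+(1-\eta)\sigma\big).
\end{equation}
Roughly, $\cP_l(\tau)$ consists of the hypotheses reachable from $\tau$ in $2^l$ updates. If $m_l$ is its largest size, then $m_{l+1}+1\le(m_l+1)^2$, and so $\log m_l\le2^l\log(2M+2)$. These sets do not depend on the unknown state $\rho\in\cC$. The estimator consists of the following steps.

\begin{enumerate}
\item Replace each copy of $\rho$ by $I/D$ with probability $p$. This yields copies of $\rho'=(1-p)\rho+pI/D\in\cC'$. Set $\tau_L=I/D$.
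\item For $l=L-1,\dots,0$ in turn, toss a fair coin. On heads, set $\tau_l=\tau_{l+1}$.
\item On tails, apply Lemma~\ref{select} to $r$ fresh copies, with the operators $\beta(\log\sigma-\log\tau_{l+1})$ for $\sigma\in\cP_l(\tau_{l+1})$. If the outcome is $\sigma$, set $\tau_l=\eta\tau_{l+1}+(1-\eta)\sigma$.
\item Return $\tau_0$.
\end{enumerate}

\begin{proposition}\label{shadow}
This estimator uses $O\big(\alpha^{-2}\log(2M)\log^4(D/\alpha)\big)$ copies, and for every $\rho\in\cC$,
\[
\E\max_{F\in\cF}|\tr F(\tau_0-\rho)|\le\alpha .
\]
\end{proposition}

\begin{proof}
At most $Lr$ copies are used, and both $L$ and $\Lambda$ are $O(\log(D/\alpha))$. For the error, define
\[
g(\tau,\sigma)=\tr\rho'(\log\sigma-\log\tau),\qquad G_l(\tau)=\max_{\sigma\in\cP_l(\tau)}g(\tau,\sigma).
\]
Then $0\le G_l\le G_{l+1}\le\Lambda$. We first show that $G_0(\tau_0)$ is small on average, and then that this implies accuracy.

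Condition on $\tau_{l+1}=\tau$ and on tails. The operators in step 3 have norm at most $\beta\Lambda\le1$. Lemmas~\ref{select} and \ref{mix} together give
\begin{equation}\label{progress}
\E\,g(\tau,\tau_l)\ge(1-\eta)G_l(\tau)-2^l\kappa-\mu,\qquad\kappa=\frac{\log(2M+2)}{\beta r}.
\end{equation}
By Eq.~(\ref{sets}) we have $\cP_l(\tau_l)\subset\cP_{l+1}(\tau)$. Since $g$ is additive along a sequence of hypotheses,
\begin{equation}\label{chain}
g(\tau,\tau_l)+G_l(\tau_l)\le G_{l+1}(\tau).
\end{equation}
On heads, $G_l(\tau_l)=G_l(\tau)$. Averaging over the coin, Eqs.~(\ref{progress}) and (\ref{chain}) yield
\begin{align*}
\E[G_l(\tau_l)\mid\tau_{l+1}=\tau]&\le\tfrac12G_l(\tau)+\tfrac12\big[G_{l+1}(\tau)-(1-\eta)G_l(\tau)+2^l\kappa+\mu\big]\\
&\le\tfrac12(1+\eta)G_{l+1}(\tau)+\tfrac12(2^l\kappa+\mu).
\end{align*}
The numbers $a_l=2^{-l}\E G_l(\tau_l)$ therefore obey $a_l\le(1+\eta)a_{l+1}+(\kappa+2^{-l}\mu)/2$. As $(1+\eta)^L\le e$,
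\begin{equation}\label{small}
\E G_0(\tau_0)\le e\,\big(2^{-L}\Lambda+L\kappa/2+\mu\big)\le\theta^2 ,
\end{equation}
because each of the three terms in the bracket is at most $\theta^2/9$.

Now let $\tau\in\cC'$, $F\in\pm\cF$ and $\tau'=T_F(\tau)$. The first-order condition for the maximizer is $\tr[(\rho'-\tau')(\theta F-\log\tau'+\log\tau)]\le0$. With $x=\tr F(\tau'-\tau)$, it reads
\begin{equation}\label{first}
g(\tau,\tau')\ge\theta\tr F(\rho'-\tau)-\theta x+S(\tau'\|\tau).
\end{equation}
Let $q'$ and $q$ be the distributions of the eigenvalue $f$ of $F$ in the states $\tau'$ and $\tau$. Then
\[
x^2\le\sum_ff^2\big(\sqrt{q'_f}+\sqrt{q_f}\big)^2\ \sum_f\big(\sqrt{q'_f}-\sqrt{q_f}\big)^2\le4S(\tau'\|\tau).
\]
Here the first sum is at most $4$ by Eq.~(\ref{moment}). The second is at most $S(q'\|q)$, and hence at most $S(\tau'\|\tau)$ by data processing.

Since $x^2/4-\theta x\ge-\theta^2$, Eq.~(\ref{first}) gives
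\[
\max_{F\in\cF}|\tr F(\rho'-\tau)|\le\theta+G_0(\tau)/\theta .
\]
By Eq.~(\ref{small}), the right side has expectation at most $2\theta$ for $\tau=\tau_0$. Finally, $|\tr F(\rho-\rho')|\le2p\le\theta$.
\end{proof}

\subsection{QPT with collective measurements}\label{collective}

We return to the set $\cC$ of Eq.~(\ref{choiset}), with $D=d^2$. Inputs with different Schmidt spectra have to be treated on different scales. Let $\mathcal J=\{1,2,4,\dots,2^{\lfloor\log_2k\rfloor}\}$. For $j\in\mathcal J$ define the unit balls
\[
\mathcal A_j=\{A\in\mathbb C^{d\times j}:\|A\|_\infty^2\le1/j\},\qquad
\mathcal B_j=\{B\in\mathbb C^{d\times k}:\|B\|_\infty^2\le1/j,\ \|B\|_2\le1\},
\]
and, for Hermitian $Y$, the norm $\nu_j(Y)=\max_{A\in\mathcal A_j,B\in\mathcal B_j}\|A^\dagger YB\|_1$. We claim that
\begin{equation}\label{dyadic}
\|\Delta\|_{(k)}\le2\sum_{j\in\mathcal J}\nu_j(J(\Delta)).
\end{equation}
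In Eq.~(\ref{norm}) we may multiply $A$ on the right by a unitary, so that its columns are orthogonal with decreasing lengths. Column $i$ then has squared length at most $1/i$. Let $A_j$ retain the columns $j\le i<2j$ and let $A_{\ge j}$ retain the columns $i\ge j$, the others being set to zero. Then
\[
A^\dagger YA=\sum_{j\in\mathcal J}\big(A_j^\dagger YA_{\ge j}+A_{\ge2j}^\dagger YA_j\big).
\]
Up to zero columns $A_j$ belongs to $\mathcal A_j$, while $A_{\ge j}$ and $A_{\ge2j}$ belong to $\mathcal B_j$. This proves Eq.~(\ref{dyadic}).

By duality, $\nu_j(Y)$ is the maximum of the real trilinear form
\[
\tfrac12\tr[Y(W+W^\dagger)],\qquad W=AOB^\dagger,
\]
over $A\in\mathcal A_j$, $B\in\mathcal B_j$ and contractions $O$ of size $jd\times kd$. Choose a $1/6$-net in each of these three balls. Replacing one argument by a nearby net point changes the form by at most $\nu_j(Y)/6$. The maximum over the nets is thus at least $\nu_j(Y)/2$.

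Let $\cF_j$ consist of the operators $F=\sqrt{jd}\,(W+W^\dagger)/2$ built from the nets. The three real dimensions add up to at most $6jkd^2$, so
\begin{equation}\label{net}
\log|\cF_j|\le16jkd^2,\qquad\nu_j(Y)\le\frac2{\sqrt{jd}}\max_{F\in\cF_j}|\tr FY| .
\end{equation}
Further, $WW^\dagger\le AA^\dagger\otimes I/j$ and $W^\dagger W\le BB^\dagger\otimes I/j$, which gives
\[
F^2\le\frac{jd}2(WW^\dagger+W^\dagger W)\le\frac d2(AA^\dagger+BB^\dagger)\otimes I .
\]
Every Choi state has first marginal $I/d$, and $\|A\|_2,\|B\|_2\le1$. Hence $\cF_j$ satisfies Eq.~(\ref{moment}).

With $\delta=\eps/(24|\mathcal J|)$, the scheme is as follows.
\begin{enumerate}
\item Prepare copies of the Choi state of $\cE$.
\item For each $j\in\mathcal J$, run the estimator of Proposition~\ref{shadow} with the set $\cF_j$ and accuracy $\alpha_j=\delta\sqrt{j/d}$. Let $\hat J_j$ be $d$ times its output.
\item Return a channel $\hat\cE$ that minimizes $\sum_j\nu_j(J(\hat\cE)-\hat J_j)$.
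\end{enumerate}

By Eq.~(\ref{net}), $\E\,\nu_j(\hat J_j-J(\cE))\le2\delta$. The true channel is a candidate in step 3, so the triangle inequality and Eq.~(\ref{dyadic}) give
\[
\E\|\hat\cE-\cE\|_{(k)}\le4\sum_j\E\,\nu_j(\hat J_j-J(\cE))\le8|\mathcal J|\delta=\eps/3 .
\]
The scheme succeeds by Markov's inequality. Since $\alpha_j^{-2}\log|\cF_j|\le16kd^3/\delta^2$ for every $j$, the total number of uses is
\begin{equation}\label{cost}
O\!\left(\frac{kd^3}{\eps^2}\log^3(2k)\log^4\frac d\eps\right).
\end{equation}

\subsection{QPT with single-shot measurements}\label{single}

Without quantum memory we use linear inversion with random settings, as in Refs.~\cite{PLS,Oufkir}, and only the error analysis changes. In the \emph{global} version, a basis is obtained from a unitary 3-design. For $d=2^n$ a random Clifford circuit will do \cite{Webb}, and it needs only H, S and C-NOT gates. A unit vector $a$ is assigned the matrix $\hat a=(d+1)\ket a\bra a-I$. In the \emph{Pauli} version, a basis is obtained by choosing $X$, $Y$ or $Z$ uniformly for each qubit, and $\hat a=\bigotimes_i(3\ket{a_i}\bra{a_i}-I)$.
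\begin{enumerate}
\item Prepare a uniformly chosen vector $a$ of a random basis, and apply $\cE$.
\item Measure in an independent random basis, obtaining the vector $b$.
\item Average $d\,\hat a^T\otimes\hat b$ over $N$ repetitions, and call the result $\hat J$.
\end{enumerate}
In both versions $\E[\hat b\mid a]=\cE(\ket a\bra a)$ and $\E[d\,\hat a^T\otimes\ket a\bra a]=J({\rm id})$, so $\hat J$ is unbiased.

Put $Y=\hat J-J(\cE)$ and $y=\max_{\|A\|_2\le1}\|A^\dagger YA\|_2$, with $A$ of size $d\times k$. The error in Eq.~(\ref{norm}) is at most $\sqrt{kd}\,y$. Polarization gives $\|B^\dagger YA\|_2\le2y\|A\|_2\|B\|_2$. Hence $y$ is at most twice the maximum over a $1/8$-net, which has at most $17^{2dk}$ points.

For fixed $A$, let $\Xi=d\,(A^\dagger\hat a^TA)\otimes\hat b$. Suppose that
\[
\E\|\Xi\|_2^2\le v,\qquad\|\Xi\|_2\le z,\qquad\E(\tr O\Xi)^2\le w\quad\text{for all Hermitian }O\text{ with }\|O\|_2\le1 .
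\]
Talagrand's inequality, in Bousquet's form \cite{Bousquet}, states that $\|A^\dagger YA\|_2=O(\sqrt{v/N}+\sqrt{wt/N}+zt/N)$ with probability at least $1-e^{-t}$. A union bound over the net shows that, with probability at least $2/3$, the error is
\begin{equation}\label{bernstein}
O\!\left(\sqrt{\frac{kd\,(v+kd\,w)}N}+\frac{(kd)^{3/2}z}N\right).
\end{equation}

\emph{Global version.} Here $\|\hat a\|_\infty=d$ and $\|\hat b\|_2^2\le2d^2$, so we may take $z=2d^3$. The second moment of a 2-design gives $\E\|A^\dagger\bar a\|^4\le2/[d(d+1)]$. Therefore $\E\|A^\dagger\hat a^TA\|_2^2\le8$, and $v=16d^4$.

For any measured state and traceless Hermitian $O$, one has $\E(\tr\hat bO)^2\le3\|O\|_2^2$ \cite{HKP}. Splitting off the trace gives $6\|O\|_2^2$ for all Hermitian $O$. This also applies to $\hat a$, which is distributed as the outcome for the maximally mixed state. We apply the bound first to $b$ given $a$, and then to $a$ for each component of $AOA^\dagger$ in an orthonormal Hermitian basis of the output. Since $\|AOA^\dagger\|_2\le1$, this gives $w=36d^2$. By Eq.~(\ref{bernstein}) and $k\le d$, $N=O(kd^5/\eps^2)$ uses suffice.

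\emph{Pauli version, $k=1$.} Now $A$ is a vector $\psi$, $\|\hat a\|_\infty=2^n$ and $\|\hat b\|_2^2=5^n$, so $z=(4\sqrt5)^n$. Let $|P|$ be the weight of a Pauli string $P$. Expanding $\hat a$ in Pauli strings gives
\[
d^2\,\E\bra\psi\hat a^T\ket\psi^2=\sum_P3^{|P|}\bra\psi P\ket\psi^2\le6^n,
\]
so $v=30^n$.

For $O=\sum_Po_PP$ and any measured state, $\E(\tr\hat bO)^2\le\sum_{P,Q}|o_P||o_Q|(f^{\otimes n})_{PQ}$, as in Ref.~\cite{HKP}. The $4\times4$ matrix $f$ has entry $1$ if either index is the identity, $3$ if the indices are the same non-identity Pauli matrix, and $0$ otherwise. Its norm is $4$, so the sum is at most $2^n\|O\|_2^2$, and $w=12^n$. Equation~(\ref{bernstein}) becomes $O(\sqrt{60^n/N}+(8\sqrt{10})^n/N)$. Thus $N=O(60^n/\eps^2)$ uses suffice for every $\eps\le1$.

\section{Results and Discussions}\label{results}

The three schemes of the previous section lead to the following results, in which all implied constants are universal.

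\begin{theorem}\label{main}
Let $d\ge2$, $1\le k\le d$ and $0<\eps\le10^{-3}$. The least number $N$ of uses with which a general scheme succeeds satisfies
\[
\Omega\!\left(\frac{kd^3}{\eps^2}\right)\le N\le O\!\left(\frac{kd^3}{\eps^2}\log^3(2k)\log^4\frac d\eps\right).
\]
\end{theorem}

\begin{theorem}\label{nonad}
In the same range, the least number of uses for non-adaptive single-shot schemes is $\Theta(kd^5/\eps^2)$.
\end{theorem}

\begin{theorem}\label{prod}
There is a constant $c>0$ such that, for $k=1$ and $0<\eps\le c/\sqrt n$, the least number of uses for product schemes on $n$ qubits is $\Theta(60^n/\eps^2)$.
\end{theorem}

The upper bounds were proved in Secs.~\ref{collective} and \ref{single}. We now prove the lower bounds. For a non-adaptive scheme we may condition on its random choices, take the inputs to be pure and refine the measurements to rank one.

\subsection{Lower bounds for general and single-shot schemes}

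We use off-diagonal perturbations of the depolarizing channel, as in Ref.~\cite{BGM}, but confine them to $k$-dimensional blocks of the input. Let $h=\lfloor d/2\rfloor$, $m=kh$ and $\lambda=800\eps$. Call an $m\times m$ matrix $s$ of signs \emph{admissible} if $\|s\|_\infty\le8\sqrt m$. Hoeffding's inequality on two $1/4$-nets of the sphere shows that a uniformly random $s$ is inadmissible with probability at most $(81e^{-8})^m<0.03$. For admissible $s$, let
\[
Z(s)=\frac1{8\sqrt m}\begin{pmatrix}0&s\\s^T&0\end{pmatrix}
\]
act on $\mathbb C^k\otimes(\mathbb C^h\oplus\mathbb C^h)\subset\mathbb C^k\otimes\mathbb C^d$. It is a contraction whose partial trace over the output vanishes.

Take isometries $V_1,\dots,V_\ell$ from $\mathbb C^k$ to $\mathbb C^d$ with orthogonal ranges. A tuple $\mathbf s=(s_1,\dots,s_\ell)$ of admissible matrices defines a channel by
\begin{equation}\label{hard}
J(\cE_{\mathbf s})=\frac{I+\lambda Z_{\mathbf s}}d,\qquad Z_{\mathbf s}=\sum_iV_iZ(s_i)V_i^\dagger .
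\end{equation}
The tuple contains $Q=\ell m^2$ signs. If two tuples differ in more than $Q/8$ places, then some pair $s_i,s_i'$ differs in more than $m^2/8$ places. Choose $A=V_i/\sqrt k$ in Eq.~(\ref{norm}) and use $\|X\|_1\ge\|X\|_2^2/\|X\|_\infty$. This gives
\[
\|\cE_{\mathbf s}-\cE_{\mathbf s'}\|_{(k)}\ge\frac\lambda{kd}\,\frac2{8\sqrt m}\,\frac{\|s_i-s_i'\|_2^2}{16\sqrt m}>\frac{\lambda h}{128d}>2\eps .
\]
By rounding to the nearest member of the family, a successful scheme therefore locates $\mathbf s$ within Hamming distance $Q/8$, with probability at least $2/3$.

Let $\mathbf s$ be uniform over the admissible tuples, of which there are at least $2^{0.95Q}$. A Hamming ball of radius $Q/8$ contains at most $2^{0.55Q}$ tuples. Its probability is thus at most $q=\min\{1/2,2^{-0.4Q}\}$; for $Q\le2$ the ball is a single point and all tuples are admissible. By data processing, the mutual information between $\mathbf s$ and the data is at least the relative entropy between coins of biases $2/3$ and $q$. Hence
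\begin{equation}\label{fano}
I(\mathbf s;\text{data})=\Omega(Q).
\end{equation}

\emph{Proof of the lower bound in Theorem~\ref{main}.} Take $\ell=\lfloor d/k\rfloor$, so that $Q\ge kd^3/18$. We use classical simulation of the channel \cite{DKG}. The channel $\cE_{\mathbf s}$ is a mixture, with weights $(1\pm\lambda)/2$, of the two channels with Choi operators $(I\pm Z_{\mathbf s})/d$. Their equal mixture is the completely depolarizing channel $\cE_0$.

For any scheme, the data distributions $P_{\mathbf s}$ and $P_0$ under $\cE_{\mathbf s}$ and $\cE_0$ therefore arise from one and the same processing of $N$ coin tosses, biased in one case and fair in the other. It follows that $S(P_{\mathbf s}\|P_0)\le N\lambda^2$, and so $I(\mathbf s;\text{data})\le N\lambda^2$. Equation~(\ref{fano}) gives $N=\Omega(kd^3/\eps^2)$. \qed

\emph{Proof of the lower bound in Theorem~\ref{nonad}.} Take $\ell=1$ and a Haar-random isometry $V=V_1$, which is disclosed only after the experiments. In a single experiment, each outcome has probability $\bra\phi J\ket\phi$ for some vector $\phi$ that does not depend on the channel. Its ratio to the probability under $\cE_0$ is $1+\lambda\bra xZ(s)\ket x$, where $x=(V^\dagger\otimes I)\phi/\|\phi\|$.

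For independent signs, $\E\bra xZ(s)\ket x^2\le\|x\|^4/(64m)$. Conditioning on admissibility increases this by at most a factor $1/0.97$. Also,
\[
\E_V\|x\|^4\le\frac{k(k+1)}{d(d+1)},
\]
because the left side is convex in the first marginal of $\phi/\|\phi\|$, and equality holds when that marginal is pure. The expected $\chi^2$ divergence from the depolarizing outcome distribution is thus $O(\lambda^2k/d^3)$.

The experiments are independent given $s$ and $V$, so $I(s;\text{data}\mid V)=O(N\lambda^2k/d^3)$. Equation~(\ref{fano}) holds for each $V$, with $Q\ge k^2d^2/9$. Hence $N=\Omega(kd^5/\eps^2)$. \qed

\subsection{Lower bound for product schemes}

Let $u=\bigotimes_iu_i$ be a product of independent Haar-random qubit states, disclosed after the experiments, and let $u^\perp=\bigotimes_iu_i^\perp$. The coherence $X=\ket u\bra{u^\perp}+\ket{u^\perp}\bra u$ has norm one, but it is nearly invisible to a product input $a$:
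\begin{equation}\label{ghz}
\E_u\bra aX\ket a^2\le4\prod_i\E\,|\langle a_i|u_i\rangle|^2|\langle a_i|u_i^\perp\rangle|^2=4\cdot6^{-n}.
\end{equation}
To each Pauli string $P\ne I$ assign the probability $\pi_P=3^{|P|}/(10^n-1)$. These weights are suggested by the $10^n$ rate for state tomography with one-qubit measurements \cite{ADLY}. For signs $s=(s_P)$, put
\[
Y_s=\sum_{P\ne I}s_P\sqrt{\pi_P}\,P,\qquad\cE_s(\omega)=\frac{\tr(\omega)I+\lambda\tr(X\omega)Y_s}d ,
\]
where now $\lambda=C\eps$ with a large constant $C$.

Call $s$ admissible if $\lambda\|Y_s\|_\infty\le1/2$ and $\tr Y_s^4\le600d$. For such $s$, $\cE_s$ is a channel. For uniform signs, $\E\tr Y_s^4\le3d$ and $\Pr(\|Y_s\|_\infty\ge t)\le2de^{-t^2/2}$ \cite{Tropp}. At least $99\%$ of all $s$ are therefore admissible if $\eps\le c/\sqrt n$ and $c$ is small enough.

For admissible $s$ and $s'$, put $W=Y_s-Y_{s'}$. The $+1$ eigenvector of $X$ shows that $\|\cE_s-\cE_{s'}\|_{(1)}\ge\lambda\|W\|_1/d$. H\"older's inequality gives
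\[
\sum_{P:\,s_P\ne s'_P}\pi_P=\frac{\tr W^2}{4d}\le\frac14\left(\frac{\|W\|_1}d\right)^{2/3}9600^{1/3}.
\]
For large $C$, this is at most $0.01$ whenever the two channels are within $2\eps$. Let $\hat s$ be obtained by rounding the estimate of a successful scheme to the nearest admissible channel, with arbitrary data assigned to inadmissible $s$. For uniform $s$ and $P$ drawn from $\pi$, we then have
\begin{equation}\label{assouad}
\Pr(\hat s_P\ne s_P)\le\tfrac13+0.01+0.01<0.36 .
\end{equation}

We now compare $s$ with the vector obtained by flipping $s_P$. At least $98\%$ of these pairs are admissible on both sides. For such a pair, an input $a$ produces a product outcome $b$ with probability
\[
P_0(b)\big[1+\lambda\bra aX\ket a\bra bY_s\ket b\big]\ge P_0(b)/2 ,
\]
where $P_0$ is the outcome distribution for the maximally mixed state. The relative entropy of one experiment between the two members of the pair is thus at most
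\[
8\lambda^2\bra aX\ket a^2\,\pi_P\sum_bP_0(b)\bra bP\ket b^2 .
\]
Every pure product state satisfies $\sum_P9^{|P|}\bra bP\ket b^2=10^n$, so $\sum_P\pi_P^2\bra bP\ket b^2\le2\cdot10^{-n}$. Together with Eq.~(\ref{ghz}), this bounds the relative entropy of all $N$ experiments, averaged over $P$, $s$ and $u$, by $64N\lambda^260^{-n}$.

The two-point testing bound, Pinsker's inequality and Jensen's inequality now give
\[
\Pr(\hat s_P\ne s_P)\ge\tfrac12\Big(0.98-\sqrt{32N\lambda^260^{-n}}\Big).
\]
Comparison with Eq.~(\ref{assouad}) yields $N=\Omega(60^n/\eps^2)$, which proves Theorem~\ref{prod}. \qed

\subsection{Comparison with earlier results}

\begin{table}[h]
\begin{tabular}{|l|c|c|}
\hline
Class of schemes & Diamond norm (earlier work) & Norm $\|\cdot\|_{(k)}$ (this work)\\
\hline
General & $\Theta(d^4/\eps^2)$ \cite{MB,CGOYZ} & $\tilde\Theta(kd^3/\eps^2)$\\
\hline
Non-adaptive single-shot & $\Theta(d^6/\eps^2)$ \cite{Oufkir,BGM} & $\Theta(kd^5/\eps^2)$\\
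\hline
Product & $\Omega(64^n/\eps^2)$ \cite{BGM} & $\Theta(60^n/\eps^2)$ for $k=1$, $\eps\le c/\sqrt n$\\
\hline
\end{tabular}
\caption{Number of uses needed to characterize an arbitrary noisy gate in dimension $d$. In the last row $d=2^n$.}\label{table}
\end{table}

Table~\ref{table} summarizes the results. At $k=d$ the first two rows reproduce the known diamond-norm costs, the first only up to logarithms. For smaller $k$ they are lower by a factor of about $d/k$. For a gate on $n$ qubits in a register of $n+m$ qubits, the optimal cost is $2^{3n+\min(m,n)}/\eps^2$ up to logarithms. Thus each spectator qubit doubles the cost, until there are as many spectators as active qubits. The advantage of general over non-adaptive single-shot schemes remains about $d^2$ for every $k$.

The scheme of Ref.~\cite{SSP} is a product scheme. Theorem~\ref{prod} shows that, for the worst-case gate, no fixed choice of product inputs and one-qubit measurements improves on random Pauli settings by more than a constant factor. The lower bound is caused by inputs of GHZ type, which product states probe poorly. Allowing Clifford circuits before and after the gate lowers the cost from $60^n$ to $32^n$, and collective measurements lower it to about $8^n$.

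The results have several limitations. The gain is asymptotic and requires $k<d$, so it concerns layers and large blocks of gates rather than a single C-NOT inside a five-qubit device. Preparations and measurements are assumed to be ideal. The collective scheme needs a large quantum memory, and we give no efficient implementation of its measurements or its classical steps. Finally, if the Kraus rank is known to be at most of order $kd$, the rank-dependent bounds of Refs.~\cite{MB,CGOYZ} are already at least as good.

\section{Conclusions}\label{conclusions}

We have determined how many uses of an arbitrary noisy gate are needed to predict its output on every input with a $k$-dimensional spectator. The cost is (i) $kd^3/\eps^2$ up to logarithms for general schemes, (ii) $\Theta(kd^5/\eps^2)$ for non-adaptive single-shot schemes, and (iii) $\Theta(60^n/\eps^2)$ for product schemes when $k=1$ and $\eps\le c/\sqrt n$. The first result shows that, at fixed accuracy, the full action of a gate on a register can be learned from far fewer uses than $\chi$ has entries. It rests on an estimator for observables with small second moments, which applies to any convex family of states containing the maximally mixed state. It remains open whether the logarithms in Theorem~\ref{main} can be removed, whether the collective scheme can be made efficient, and how much adaptivity alone can save when $k<d$.

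\begin{thebibliography}{99}
\bibitem{CN} I. L. Chuang and M. A. Nielsen, J. Mod. Opt. \textbf{44}, 2455 (1997).
\bibitem{PCZ} J. F. Poyatos, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. \textbf{78}, 390 (1997).
\bibitem{NMR} A. M. Childs, I. L. Chuang, and D. W. Leung, Phys. Rev. A \textbf{64}, 012314 (2001).
\bibitem{optics} J. L. O'Brien \emph{et al.}, Phys. Rev. Lett. \textbf{93}, 080502 (2004).
\bibitem{ions} M. Riebe \emph{et al.}, Phys. Rev. Lett. \textbf{97}, 220407 (2006).
\bibitem{SC} R. C. Bialczak \emph{et al.}, Nature Phys. \textbf{6}, 409 (2010).
\bibitem{SSP} A. Shukla, M. Sisodia, and A. Pathak, arXiv:1805.07185 (2018).
\bibitem{PLS} T. Surawy-Stepney, J. Kahn, R. Kueng, and M. Gu\c{t}\u{a}, Quantum \textbf{6}, 844 (2022).
\bibitem{Oufkir} A. Oufkir, in \emph{Proc. IEEE International Symposium on Information Theory} (2023).
\bibitem{BGM} C. Bravo-Prieto, W. Gong, and A. A. Mele, arXiv:2607.13476 (2026).
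\bibitem{MB} A. A. Mele and L. Bittel, arXiv:2512.10214 (2025).
\bibitem{CGOYZ} K. Chen, F. Girardi, A. Oufkir, N. Yu, and Z. Zhang, arXiv:2604.17369 (2026).
\bibitem{HCP} H.-Y. Huang, S. Chen, and J. Preskill, arXiv:2210.14894 (2022).
\bibitem{LW} C. Lancien and A. Winter, arXiv:1711.00697 (2017).
\bibitem{Bhatia} R. Bhatia, \emph{Matrix Analysis} (Springer, 1997), Chap.~V.
\bibitem{Aaronson} S. Aaronson, in \emph{Proc. 50th ACM Symposium on Theory of Computing} (2018), p.~325.
\bibitem{BO} C. B\u{a}descu and R. O'Donnell, arXiv:2011.10908 (2020).
\bibitem{COPW} S. Chen, R. O'Donnell, A. Pelecanos, and J. Wright, arXiv:2607.29686 (2026).
\bibitem{JHL} F. G. Jeronimo, Q. Huang, and L. Liu, arXiv:2608.06345 (2026).
\bibitem{GPSTW} S. Grewal, A. Pelecanos, J. Spilecki, E. Tang, and J. Wright, arXiv:2610.06781 (2026).
\bibitem{BT} S. Beigi and M. Tomamichel, arXiv:2310.09014 (2023).
\bibitem{CBL} N. Cesa-Bianchi and G. Lugosi, \emph{Prediction, Learning, and Games} (Cambridge University Press, 2006).
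\bibitem{ACHKN} S. Aaronson, X. Chen, E. Hazan, S. Kale, and A. Nayak, in \emph{Advances in Neural Information Processing Systems 31} (2018).
\bibitem{Raza} A. Raza, M. C. Caro, J. Eisert, and S. Khatri, arXiv:2406.04250 (2024).
\bibitem{TTV} L. Trevisan, M. Tulsiani, and S. Vadhan, in \emph{Proc. 24th IEEE Conference on Computational Complexity} (2009), p.~126.
\bibitem{Webb} Z. Webb, Quantum Inf. Comput. \textbf{16}, 1379 (2016); H. Zhu, Phys. Rev. A \textbf{96}, 062336 (2017).
\bibitem{Bousquet} O. Bousquet, C. R. Math. Acad. Sci. Paris \textbf{334}, 495 (2002).
\bibitem{HKP} H.-Y. Huang, R. Kueng, and J. Preskill, Nature Phys. \textbf{16}, 1050 (2020).
\bibitem{DKG} R. Demkowicz-Dobrza\'nski, J. Ko\l{}ody\'nski, and M. Gu\c{t}\u{a}, Nature Commun. \textbf{3}, 1063 (2012).
\bibitem{ADLY} J. Acharya, A. Dharmavarapu, Y. Liu, and N. Yu, arXiv:2502.18170 and arXiv:2507.22001 (2025).
\bibitem{Tropp} J. A. Tropp, Found. Comput. Math. \textbf{12}, 389 (2012).
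\end{thebibliography}

\end{document}
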